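\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Cofinite Complexes via Formal Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\DA}{\mathsf{D}(\mathsf{Mod}\, A)}
\newcommand{\DfA}{\mathsf{D}_{\mrm{f}}(\mathsf{Mod}\, A)}
\newcommand{\RG}{\mrm{R}\Gamma_{\fa}}
\newcommand{\LL}{\mrm{L}\Lambda_{\fa}}
\newcommand{\HH}{\mrm{H}}
\newcommand{\KK}{\mrm{K}}
\newcommand{\TT}{\mrm{T}}
\newcommand{\dd}{\mrm{d}}
\newcommand{\Ext}{\opn{Ext}}
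\newcommand{\Hom}{\opn{Hom}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\begin{document}

\begin{abstract}
Suppose the commutative noetherian ring $A$ is complete with respect to an
ideal $\fa$. Porta, Shaul and Yekutieli showed that a bounded cohomologically
$\fa$-torsion complex $M$ is {\em cohomologically cofinite} exactly when all
the modules $\Ext^i_A(A/\fa, M)$ are finitely generated. We prove this using
mapping cones and power series in one variable, with no appeal to the MGM
equivalence or to the theory of derived completion. The same calculation gives
their {\em Cohomologically Complete Nakayama Theorem}.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a commutative noetherian ring $A$ which is complete and separated in
the adic topology of an ideal $\fa$, and put $A_0 := A/\fa$. For an $A$-module
$M$, the submodule $\Gamma_{\fa}(M)$ consists of the elements killed by some
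power of $\fa$. The functor $\Gamma_{\fa}$ has a right derived functor $\RG$ on
the derived category $\DA$.

Our notation follows \cite{PSY2}. A superscript $\mrm{b}$ or $+$ on $\DA$ means
that the cohomology is bounded or bounded below. The subscript $\mrm{f}$ means
that each cohomology module is finitely generated. A complex $M$ is
{\em cohomologically $\fa$-torsion} when the canonical morphism $\RG(M) \to M$
is invertible. It is {\em cohomologically $\fa$-adically cofinite} when it is
isomorphic to $\RG(N)$ for some $N \in \DfA^{\mrm{b}}$.

The subject of this note is the following criterion.

\begin{thm} \label{thm:intro}
Let $\star$ be $\mrm{b}$ or $+$. For a cohomologically $\fa$-torsion complex
$M \in \DA^{\star}$, these two statements are equivalent:
\begin{enumerate}
\rmitem{i} $M \cong \RG(N)$ for some $N \in \DfA^{\star}$.
\rmitem{ii} All the $A_0$-modules $\Ext^i_A(A_0, M)$ are finitely generated.
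\end{enumerate}
\end{thm}

It is proved below as Theorem \ref{thm:main}. The case $\star = \mrm{b}$ is the
theorem of Porta, Shaul and Yekutieli on cohomologically cofinite complexes
\cite[Theorems 0.4 and 3.10]{PSY2}. The case $\star = +$ needs no extra work.
With cofiniteness defined by duality, the criterion goes back to Hartshorne
\cite[Theorem 5.1]{Ha2} for regular rings; Kawasaki \cite{Ka} treats quotients
of finite dimensional Gorenstein rings.

The proof in \cite{PSY2} passes to the derived completion $\LL(M)$ by the MGM
equivalence \cite{AJL, PSY1}. It resolves cohomologically complete complexes by
adically free modules, deduces a Nakayama theorem for them, and then combines
Koszul self-duality with an induction on truncations. Sather-Wagstaff and
Wicklein \cite[Theorem 7.4]{SW} gave further conditions equivalent to (ii),
among them the finiteness of $\LL(M)$. The shorter derivation in
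\cite[Lemma 4.1 and Corollary 4.2]{DFT} quotes this finiteness theorem and the
results of \cite{AJL}.

We use none of these results. For $a \in \fa$ let $\TT_a(M)$ be the cone of
\[ t - a : M[[t]] \to M[[t]] . \]
If $a_1, \ldots, a_n$ generate $\fa$, then the complex required in (i) is
\[ N := \TT_{a_1}( \cdots \TT_{a_n}(M) \cdots ) . \]
There are two things to check. First, $\TT_a$ does not change $\RG$, because
$a$ is invertible on $\TT_a(M)/M$ up to homotopy. Second, applying $\TT_a$
removes the generator $a$ from the ideal in condition (ii). This is seen by
expanding a cocycle in powers of $t$ and then putting $t = a$. After $n$ steps
the ideal is zero, and (ii) says that $N$ has finitely generated cohomology.

Sections \ref{sec:cone} and \ref{sec:cof} contain the whole proof. Beyond the
basic properties of derived functors, it quotes two textbook facts, which are
stated in Section \ref{sec:cof}. The complex $\TT_a(M)$ is not new; see Remark
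\ref{rem:credit} for this and for the other ideas we borrow.

Section \ref{sec:nak} is a by-product: it recovers the Nakayama theorem
\cite[Theorem 0.2]{PSY2} in a few lines. The structure theorem
\cite[Theorem 0.1]{PSY2} is neither used nor reproved here.

\section{The Power Series Cone} \label{sec:cone}

The following assumptions are in force from now on.

\begin{setup} \label{set:1}
The ring $A$ is commutative and noetherian, $\fa$ is an ideal such that
$A \to \varprojlim A/\fa^k$ is bijective, and $A_0 := A/\fa$. Complexes are
complexes of $A$-modules.
\end{setup}

Given a complex $C$ and a chain map $\phi : C \to C$, we write $\KK(C; \phi)$
for the cone of $\phi$. Thus
\[ \KK(C; \phi)^i = C^i \oplus C^{i+1} , \qquad
\dd(u, v) = (\dd u + \phi v, \, -\dd v) , \]
and there is a long exact sequence
\begin{equation} \label{eqn:les}
\HH^i(C) \xrightarrow{\phi} \HH^i(C) \to \HH^i(\KK(C; \phi)) \to
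\HH^{i+1}(C) \xrightarrow{\phi} \HH^{i+1}(C) .
\end{equation}
A chain map that commutes with $\phi$ acts on $\KK(C; \phi)$ componentwise.
The action of $\phi$ itself is null-homotopic:
\begin{equation} \label{eqn:htpy}
\phi = \dd h + h \dd , \quad \text{where } h(u, v) := (0, u) .
\end{equation}

For a complex $M$, let $M[[t]]$ be the complex of $A[[t]]$-modules whose
elements of degree $i$ are the formal series $\sum_{k \geq 0} m_k t^k$ with
$m_k \in M^i$. The differential acts on the coefficients.

\begin{dfn}
For $a \in \fa$ we put
\[ \TT_a(M) := \KK(M[[t]]; \, t - a) , \]
and we define the chain map $\iota : M \to \TT_a(M)$ by $\iota(m) := (m, 0)$.
\end{dfn}

Since $\TT_a(M)^i = (M^i \oplus M^{i+1})[[t]]$, the complex $\TT_a(M)$ is
bounded, or bounded below, whenever $M$ is.

\begin{lem} \label{lem:torsion}
The morphism $\RG(\iota) : \RG(M) \to \RG(\TT_a(M))$ is invertible.
\end{lem}

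\begin{proof}
Define the shift $\sigma : M[[t]] \to M[[t]]$ by
$\sigma(\sum m_k t^k) := \sum m_{k+1} t^k$. It is a surjective $A$-linear chain
map with kernel $M$, and $\sigma \circ (t - a) = 1 - a \sigma$. So
$\pi(u, v) := (\sigma u, v)$ gives an exact sequence of complexes
\begin{equation} \label{eqn:quot}
0 \to M \xrightarrow{\iota} \TT_a(M) \xrightarrow{\pi} Q \to 0 , \qquad
Q := \KK(M[[t]]; \, 1 - a \sigma) .
\end{equation}
The shift acts on $Q$, and by (\ref{eqn:htpy}) the map $a \sigma = \sigma a$ is
homotopic to the identity of $Q$. Hence multiplication by $a$ is an
automorphism of $Q$ in $\DA$. As $\RG$ is $A$-linear, $a$ acts bijectively on
the cohomology modules of $\RG(Q)$. These modules are $\fa$-torsion, being
subquotients of modules of the form $\Gamma_{\fa}(I)$. So they vanish, and
$\RG(Q) = 0$.
\end{proof}

\begin{lem} \label{lem:finite}
Fix an integer $i$. If the $A$-module $\HH^i(\KK(M; a))$ is finitely generated,
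then so is the $A$-module $\HH^i(\TT_a(M))$.
\end{lem}

\begin{proof}
Write $C := \TT_a(M)$ and $H := \HH^i(C)$. Putting $t = 0$ gives an exact
sequence
\[ 0 \to C \xrightarrow{t} C \to \KK(M; -a) \to 0 , \]
and $\KK(M; -a) \cong \KK(M; a)$ by $(u, v) \mapsto (u, -v)$. Thus $H/tH$
embeds in $\HH^i(\KK(M; a))$. Since $A$ is noetherian, there are cocycles
$z_1, \ldots, z_r \in C^i$ whose classes generate $H/tH$ over $A$. We show that
these classes generate $H$ over $A$.

\medskip \noindent
Step 1. Take a cocycle $w_0 \in C^i$. By the choice of the $z_j$ we can write,
successively for $k = 0, 1, 2, \ldots$,
\[ w_k = \sum_j c_{j,k} z_j + \dd b_k + t w_{k+1} , \]
with $c_{j,k} \in A$, $b_k \in C^{i-1}$, and a cocycle $w_{k+1} \in C^i$. Put
$f_j := \sum_k c_{j,k} t^k \in A[[t]]$ and $b := \sum_k t^k b_k \in C^{i-1}$.
The last sum makes sense because $C^{i-1}$ is a module of power series, and
only finitely many terms contribute to each coefficient. The series
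$w_0 - \sum_j f_j z_j - \dd b$ is divisible by every power of $t$, so it is
zero. Therefore $[w_0] = \sum_j f_j [z_j]$ in $H$.

\medskip \noindent
Step 2. It remains to see that each $f = \sum_k c_k t^k \in A[[t]]$ acts on $H$
as an element of $A$. By completeness, the series
$s_k := \sum_{l \geq 0} c_{k+l} \, a^l$ converge in $A$. They satisfy
$s_k = c_k + a s_{k+1}$, which means that
\[ f = s_0 + (t - a) \sum_{k \geq 0} s_{k+1} t^k . \]
By (\ref{eqn:htpy}) the element $t - a$ kills $H$. So $f$ acts as $s_0$.
\end{proof}

\section{The Cofiniteness Criterion} \label{sec:cof}

We keep Setup \ref{set:1}. The two textbook facts that we need hold over every
commutative noetherian ring.
\begin{enumerate}
\rmitem{a} The functor $\Gamma_{\fa}$ takes injective modules to injective
modules \cite[Lemma III.3.2]{Ha1}.
\rmitem{b} If $L$ is a finitely generated module and $N \in \DfA^{+}$, then
each $\Ext^i_A(L, N)$ is finitely generated \cite[Proposition II.3.3]{RD}.
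\end{enumerate}

\begin{dfn}
Let $\fb \subset A$ be an ideal. A complex $M$ has {\em property
$\mrm{F}(\fb)$} if $\Ext^i_A(L, M)$ is finitely generated for every integer $i$
and every finitely generated $A/\fb$-module $L$.
\end{dfn}

\begin{lem} \label{lem:start}
If $M \in \DA^{+}$ and all the modules $\Ext^i_A(A_0, M)$ are finitely
generated, then $M$ has property $\mrm{F}(\fa)$.
\end{lem}

\begin{proof}
We use induction on $i$, for all finitely generated $A_0$-modules $L$ at once.
If $i$ is below the lowest degree in which $M$ has cohomology, then
$\Ext^i_A(L, M) = 0$. For the inductive step choose an exact sequence
$0 \to L' \to A_0^r \to L \to 0$. In the exact sequence
\[ \Ext^{i-1}_A(L', M) \to \Ext^i_A(L, M) \to \Ext^i_A(A_0, M)^r \]
the outer terms are finitely generated, and hence so is the middle one.
\end{proof}

\begin{lem} \label{lem:step}
Let $\fb \subset A$ be an ideal and let $a \in \fa$. If $M$ has property
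$\mrm{F}(\fb + aA)$, then $\TT_a(M)$ has property $\mrm{F}(\fb)$.
\end{lem}

\begin{proof}
Let $L$ be a finitely generated $A/\fb$-module. Multiplication by $a$ factors
as $L \twoheadrightarrow aL \hookrightarrow L$. The kernel of the first map and
the cokernel of the second are finitely generated and killed by $\fb + aA$. By
the hypothesis and the two long exact sequences, each of the maps
\[ \Ext^i_A(L, M) \to \Ext^i_A(aL, M) \to \Ext^i_A(L, M) \]
has finitely generated kernel and cokernel. So the same holds for their
composite, which is multiplication by $a$.

Choose a projective resolution $P \to L$ over $A$, and put
$C := \Hom_A(P, M)$, so that $\HH^i(C) = \Ext^i_A(L, M)$. By the previous
paragraph and (\ref{eqn:les}), every $\HH^i(\KK(C; a))$ is finitely generated.
By Lemma \ref{lem:finite}, so is every $\HH^i(\TT_a(C))$. Finally, the functor
$\Hom_A(P, -)$ commutes with products and with cones, which gives
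$\TT_a(C) \cong \Hom_A(P, \TT_a(M))$. Thus
$\HH^i(\TT_a(C)) \cong \Ext^i_A(L, \TT_a(M))$.
\end{proof}

\begin{thm} \label{thm:main}
Under Setup \textup{\ref{set:1}}, let $\star$ be $\mrm{b}$ or $+$. For a
cohomologically $\fa$-torsion complex $M \in \DA^{\star}$, these two statements
are equivalent:
\begin{enumerate}
\rmitem{i} $M \cong \RG(N)$ for some $N \in \DfA^{\star}$.
\rmitem{ii} All the $A_0$-modules $\Ext^i_A(A_0, M)$ are finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Take a bounded below injective resolution $N \to I$.
By (a), $\Gamma_{\fa}(I)$ is a bounded below complex of injectives, and it is
isomorphic to $M$ in $\DA$. Since
$\Hom_A(A_0, \Gamma_{\fa}(I)) = \Hom_A(A_0, I)$, we get
$\Ext^i_A(A_0, M) \cong \Ext^i_A(A_0, N)$. Now apply (b).

\medskip \noindent
(ii) $\Rightarrow$ (i): After truncation, $M$ is a bounded complex if
$\star = \mrm{b}$, and a bounded below complex if $\star = +$. Let
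$a_1, \ldots, a_n$ generate $\fa$, and define
\[ M_n := M , \qquad M_{j-1} := \TT_{a_j}(M_j) \quad (j = n, \ldots, 1) ,
\qquad N := M_0 . \]
At each step $M_j$ is viewed only as a complex of $A$-modules. All these
complexes lie in $\DA^{\star}$.

By Lemma \ref{lem:start}, $M_n$ has property $\mrm{F}(\fa)$. By Lemma
\ref{lem:step} and descending induction, $M_j$ has property
$\mrm{F}(a_1 A + \cdots + a_j A)$. So $N$ has property $\mrm{F}(0)$, and in
particular each $\HH^i(N) = \Ext^i_A(A, N)$ is finitely generated. Applying
Lemma \ref{lem:torsion} $n$ times, we obtain $M \cong \RG(M) \cong \RG(N)$.
\end{proof}

\begin{rem} \label{rem:credit}
Up to signs, $N$ is the Koszul complex of $t_1 - a_1, \ldots, t_n - a_n$ on
$M[[t_1, \ldots, t_n]]$. Schenzel and Simon \cite[Section 8.1]{SS} and Schenzel
\cite[Theorem 1.1 and Corollary 1.2]{Sc} showed that this complex computes
$\LL(M)$. The construction is taken from them, although we never need the
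identification.

Step 1 of Lemma \ref{lem:finite} is the classical successive approximation of
\cite[Theorem 8.4]{Ma}, carried out on cocycles. Step 2 is the division argument
behind \cite[Theorem 8.12]{Ma}. Together they give a concrete form of the
Nakayama lemma for derived complete modules, or contramodules; see
\cite[Tag 091N]{St} and \cite[Section 3]{Po}. A related finiteness theorem for
principal ideals is \cite[Theorem 1.6.4]{KS}. Lemma \ref{lem:start} is standard
(compare \cite[Proposition 1]{DM}), and removing one generator at a time is a
familiar device in the study of cofinite modules \cite{Me}.

One can also prove Theorem \ref{thm:main} by induction on generators inside the
theory of derived completion. That route needs the MGM equivalence, the fact
that derived completeness passes to cohomology modules and cokernels, and the
derived Nakayama lemma. Our point is that Lemmas \ref{lem:torsion} and
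\ref{lem:finite} replace all three. The approximation takes place in a module of
power series, where convergence is automatic, so no notion of completeness for
complexes or their cohomology is required.
\end{rem}

\section{A Nakayama Theorem for Complete Complexes} \label{sec:nak}

Nothing in this section is needed for Theorem \ref{thm:main}. By definition,
$\LL(M) = \varprojlim_k P/\fa^k P$ for a K-projective resolution $P \to M$. The
complex $M$ is {\em cohomologically $\fa$-adically complete} when the canonical
morphism $M \to \LL(M)$ is invertible.

\begin{thm}[{\cite[Theorem 0.2]{PSY2}}] \label{thm:nak}
Under Setup \textup{\ref{set:1}}, let $M$ be a cohomologically $\fa$-adically
complete complex with no cohomology above degree $i_0$. If
$\HH^{i_0}(A_0 \otimes^{\mrm{L}}_A M)$ is finitely generated over $A_0$, then
$\HH^{i_0}(M)$ is finitely generated over $A$.
\end{thm}

\begin{proof}
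Let $a_1, \ldots, a_n$ generate $\fa$. Put
$C_0 := \varprojlim_k P/\fa^k P \cong M$ and $C_j := \KK(C_{j-1}; a_j)$. Each
term of $C_j$ is an inverse limit of modules $V_k$ with $\fa^k V_k = 0$. For
$a \in \fa$ the operator $a \sigma$ is nilpotent on $V_k[[t]]$. So
$1 - a \sigma$ is bijective on each $V_k[[t]]$, and hence on $C_j[[t]]$. By
(\ref{eqn:quot}), the map $\iota : C_j \to \TT_a(C_j)$ is a quasi-isomorphism.
Lemma \ref{lem:finite}, applied to $C_{j-1}$ and $a_j$, now says that
$\HH^{i_0}(C_{j-1})$ is finitely generated whenever $\HH^{i_0}(C_j)$ is.

By (\ref{eqn:les}) and induction, $C_j$ has no cohomology above degree $i_0$,
and $\HH^{i_0}(C_j) \cong \HH^{i_0}(C_{j-1}) / a_j \HH^{i_0}(C_{j-1})$. Thus
\[ \HH^{i_0}(C_n) \cong A_0 \otimes_A \HH^{i_0}(M) \cong
\HH^{i_0}(A_0 \otimes^{\mrm{L}}_A M) , \]
where the second isomorphism is the right exactness of the tensor product. This
module is finitely generated, and descending from $j = n$ to $j = 0$ finishes
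the proof.
\end{proof}

\end{document}
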